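\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\hk}{\widehat{\mathfrak{k}}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pint}{\langle\cdot,\cdot\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\I}{\operatorname{Id}}
\newcommand{\spn}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
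\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ejemplo}[teo]{Example}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

\title[LCK structures with abelian complex structure]{Locally conformally K\"ahler structures with abelian complex structure on arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the left-invariant locally conformally K\"ahler structures with abelian complex structure on all Lie groups, unimodular or not, and for metrics of any signature. Those with non-zero Lee form fall into six families, built from pseudo-K\"ahler Lie algebras and commutative algebras. In the positive definite case we list all the metrics, and exactly $3n$ pairs $(\g,J)$ occur in dimension $2n\geq4$. We also determine the abelian complex structures tamed by a locally conformally symplectic form, both on Lie algebras and on compact quotients, where the form need not be invariant.
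\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(M,J,g)$ with fundamental form $\w=g(J\cdot,\cdot)$ is \emph{locally conformally K\"ahler} (l.c.K.) when
\[ d\w=\theta\wedge\w \]
for a closed $1$-form $\theta$, the \emph{Lee form}. This notion can be weakened in two natural ways. If $g$ is allowed to be indefinite, one obtains \emph{locally conformally pseudo-K\"ahler} (l.c.pK.) structures, as in \cite{ACHK}. If one keeps the inequality $\w(X,JX)>0$ but drops the $J$-invariance of $\w$, one obtains \emph{locally conformally symplectic} (l.c.s.) forms \emph{taming} $J$, as in \cite{AD}.

We are concerned with left-invariant structures on Lie groups whose complex structure is \emph{abelian}, which means that $[JX,JY]=[X,Y]$ on the Lie algebra $\g$. Andrada and Origlia proved in \cite{AO} that a unimodular non-K\"ahler l.c.K. Lie algebra with abelian complex structure is isomorphic to $\R\times\h_{2m+1}$, where $\h_{2m+1}$ is a Heisenberg Lie algebra, and that the structure belongs to a one-parameter family. The same Lie algebras had been found by Sawai \cite{S} in the nilpotent case. More recently, Kanda \cite{Ka} has studied the unimodular Lie algebras $\R^m\ltimes\R^n$. Without unimodularity, Angella and Origlia \cite{AnO} classified the l.c.K. structures on solvable Lie algebras of dimension $4$. Indefinite metrics were treated in \cite{ACHK} for reductive Lie algebras.

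More is known about abelian complex structures when $\theta=0$. The K\"ahler case was settled by Andrada, Barberis and Dotti \cite{ABD}, and the pseudo-K\"ahler case was studied by Bajo and Sanmart\'in \cite{BS}. Fino, Kasuya and Vezzoni \cite{FKV} showed that a unimodular Lie algebra with an abelian complex structure tamed by a symplectic form is abelian.

In this article we remove both the unimodularity and the positivity from the theorem of \cite{AO}. Our main result (Theorem \ref{main}) states that the l.c.pK. structures with abelian complex structure and $\theta\neq0$ form six families, and it describes when two of them are equivalent. The families are parametrized by pseudo-K\"ahler Lie algebras and by commutative algebras with an invariant form. Only one of them contains unimodular Lie algebras, so that in every signature unimodularity forces the Lee form to be parallel and non-isotropic.

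For positive definite metrics all the parameters can be listed (Theorem \ref{definite}). The Lie algebras which occur are $\fs_m=\R^2\ltimes\C^m$ and the products
\[ \aff(\R)^k\times\fb,\qquad \fb=\R\times\h_{2m+1},\quad \aff(\C),\quad \aff(\cP_m),\quad \aff(\cQ_m), \]
where $\cP_m$ and $\cQ_m$ are two explicit series of local algebras. In dimension $2n$ this gives $3n$ pairs $(\g,J)$, and the one found in \cite{AO} is the only unimodular one. If $J$ is only required to be tamed by an l.c.s. form with $\theta\neq0$, then exactly one new series appears, namely $\aff(\R)^k\times\fs_m$ (Theorem \ref{tamed}).

The article is organized in the following way. Section 2 fixes the notation and the basic examples. In Section 3 we split a Lie algebra with an abelian complex structure into two factors. The main theorem is proved in Section 4 and specialized to definite metrics in Section 5. Section 6 deals with taming forms, and ends with an application to non-invariant forms on solvmanifolds (Corollary \ref{compact}). The classification in \cite{AO} is not used in the proofs.

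\section{Preliminaries}

\subsection{L.c.K. structures and their variants}

Let $\g$ be a finite dimensional real Lie algebra, with center $\z(\g)$ and commutator $\g'$. Given a closed $\theta\in\g^*$, we put $d_\theta=d-\theta\wedge\cdot\,$, so that $d_\theta^2=0$. For $\alpha\in\g^*$ we have
\[ d_\theta\alpha(X,Y)=-\alpha([X,Y])-\theta(X)\alpha(Y)+\theta(Y)\alpha(X). \]
A $2$-form $\w$ satisfies $d_\theta\w=0$ if and only if
\begin{equation}\label{lcs}
\sum_{\text{cyclic}}\big(\w([X,Y],W)+\theta(X)\w(Y,W)\big)=0\qquad\text{for all }X,Y,W\in\g.
\end{equation}
If $L_X$ denotes the action of $X\in\g$ on forms, Cartan's formula becomes
\begin{equation}\label{cartan}
d_\theta\iota_X+\iota_Xd_\theta=L_X-\theta(X)\I.
\end{equation}

Let $J$ be a complex structure on $\g$. We write $\alpha^J=\alpha\circ J$ for $\alpha\in\g^*$. Let $\pint$ be a non-degenerate $J$-invariant symmetric bilinear form, and $\w=\la J\cdot,\cdot\ra$. The pair $(J,\pint)$ is \emph{pseudo-K\"ahler} if $d\w=0$. From now on, we call it an \emph{l.c.pK. structure} if $\dim\g\geq4$ and $d_\theta\w=0$ for a closed form $\theta\neq0$, and an \emph{l.c.K. structure} if in addition $\pint$ is positive definite. Two such structures are \emph{equivalent} if they correspond under a Lie algebra isomorphism. The \emph{Lee vector} $A$ is defined by $\theta=\la A,\cdot\ra$.

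A $2$-form $\w$ \emph{tames} $J$ if $\w(X,JX)>0$ for all $X\neq0$. In that case $-i\w(P,\overline P)$ is positive for $0\neq P\in\g^{1,0}$ and negative for $0\neq P\in\g^{0,1}$.

\subsection{Abelian complex structures}

Let $J$ be abelian. It is immediate that $\ad_{JX}=-\ad_XJ$, that $\z(\g)$ is $J$-invariant, that $\g^{1,0}$ and $\g^{0,1}$ are abelian subalgebras of $\g_\C$, and that $d\alpha$ is $J$-invariant for every $\alpha\in\g^*$. Moreover, $\g'$ is abelian (see \cite{P} or \cite[Lemma 2.1]{ABD}). Hence \emph{the operators $\ad_X|_{\g'}$, $X\in\g$, commute with each other}.

Products will carry the product complex structure, and $\simeq$ will denote a holomorphic isomorphism. By an \emph{algebra} we mean a finite dimensional commutative associative real algebra, not necessarily unital. Every algebra is, in a unique way, the product of a unital algebra and a nilpotent one, either of which may be zero. Every unital algebra is a product of local algebras.

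\begin{ejemplo}[\cite{BD}]
For an algebra $\cA$, the Lie algebra $\aff(\cA)$ is the space $\cA\oplus J\cA$ with the brackets
\[ [Jx,y]=xy,\qquad [x,y]=[Jx,Jy]=0,\qquad x,y\in\cA. \]
Its complex structure $J$ is abelian. If $\cA\neq0$ has a unit $e$, then $\aff(\cA)$ has trivial center and is not unimodular, since $\ad_{Je}$ has trace $\dim\cA$.
\end{ejemplo}

\begin{ejemplo}\label{hat}
Let $(\fk,J,\w_\fk)$ be a pseudo-K\"ahler Lie algebra, possibly zero, with $J$ abelian. We denote by $\hk$ the space $\fk\oplus\R Z\oplus\R JZ$, where $Z$ and $JZ$ are central and
\[ [U,W]=[U,W]_\fk+\w_\fk(U,W)JZ,\qquad U,W\in\fk. \]
This is a Lie algebra with an abelian complex structure. The $1$-form $\zeta$ with $\zeta(Z)=1$ and $\ker\zeta=\fk\oplus\R JZ$ is closed, and $d\zeta^J=\w_\fk$. When $\fk=\R^{2m}$ is abelian and positive definite, $\hk$ is $\R\times\h_{2m+1}$ with the complex structure $J_0$ of \cite{AO}. We always endow $\R\times\h_{2m+1}$ with $J_0$, and we set $\h_1=\R$.
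\end{ejemplo}

\begin{ejemplo}[see \cite{BD}]\label{sm}
For $m\geq1$, let $\fs_m=\R E\oplus\R JE\oplus\fv$, where $\fv$ is a $J$-invariant abelian ideal of dimension $2m$ and
\[ [E,JE]=0,\qquad [E,u]=u,\qquad [JE,u]=-Ju,\qquad u\in\fv. \]
Then $J$ is abelian, and $\fs_m$ has trivial center and is not unimodular.
\end{ejemplo}

\section{Lie algebras with abelian complex structure}

Throughout this section $J$ is an abelian complex structure on $\g$. As in \cite{ABD}, we consider the product $xy=[Jx,y]$ on $\g'$. It is commutative, and since the adjoint operators commute on $\g'$ we have
\begin{equation}\label{linear}
[X,xy]=x[X,y],\qquad X\in\g,\ x,y\in\g'.
\end{equation}
Taking $X\in J\g'$, we see that the product is associative. We say that $\g$ is \emph{of nil type} if the algebra $\g'$ is nilpotent. This property passes to $J$-invariant subalgebras and to quotients by $J$-invariant ideals. Both $\R\times\h_{2m+1}$ and $\fs_m$ are of nil type.

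We begin with an elementary splitting. For a decomposition of a related kind, see \cite{FG}.

\begin{lema}\label{split}
There is a unique decomposition $\g=\aff(\cA)\times\g_0$ into $J$-invariant ideals, where $\cA\subset\g'$ is a unital algebra (possibly zero) and $\g_0$ is of nil type.
\end{lema}

\begin{proof}
Write $\g'=\cA\times\cN$, where $\cA$ has a unit $e$ and $\cN$ is nilpotent. By \eqref{linear}, $\cA=e\g'$ is an ideal of $\g$. The linear map
\[ \g\to\cA\oplus\cA,\qquad X\mapsto([JX,e],[X,e]), \]
sends $x+Jy$ to $(x,y)$ for $x,y\in\cA$. Its kernel $\g_0$ is $J$-invariant, and $\g=\cA\oplus J\cA\oplus\g_0$. For $U\in\g_0$ and $x\in\cA$ we get $[U,x]=x[U,e]=0$, and then also $[U,Jx]=-[JU,x]=0$. Thus $\g_0$ is the centralizer of the subalgebra $\cA\oplus J\cA=\aff(\cA)$, and $\g$ is the product of the two. If $U\in\g_0'$, then $Ue=[JU,e]=0$, so that $\g_0'\subset\cN$.

For any decomposition as in the statement, $\g'=\cA\times\g_0'$ as algebras and $\g_0$ is the centralizer of $\aff(\cA)$. This gives uniqueness.
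\end{proof}

The symbols $\cA$, $e$ and $\g_0$ will keep this meaning. A \emph{weight} of $\g$ is a form $\mu\in\g_\C^*$ for which there is a \emph{weight vector} $0\neq Y\in\g'_\C$, that is, $[X,Y]=\mu(X)Y$ for all $X$. The conjugate of a weight is a weight, and $\g'_\C$ is the direct sum of the generalized weight spaces.

\begin{lema}\label{nil}
Let $\g$ be of nil type.
\begin{enumerate}
\item[(i)] Every weight $\mu$ vanishes on $\g^{1,0}$ or on $\g^{0,1}$. In the second case $Y^{1,0}$ is central in $\g_\C$ for every weight vector $Y$ of $\mu$. In particular, a non-zero weight has non-zero real and imaginary parts.
\item[(ii)] If $\g\neq0$ and $\z(\g)=0$, then all weights are non-zero, every weight vector lies in $\g^{1,0}$ or in $\g^{0,1}$, and $\g'$ contains a non-zero $J$-invariant ideal of $\g$.
\item[(iii)] If $\theta\in\g^*$ is closed and non-zero, every $d_\theta$-closed $1$-form is a multiple of $\theta$.
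\item[(iv)] If $\theta\in\g^*$ is closed and $d\theta^J\neq0$, every $d_\theta$-closed form is $d_\theta$-exact.
\end{enumerate}
\end{lema}

\begin{proof}
(i) The weight $\mu$ vanishes on $\g'$ because $\g'$ is abelian. It vanishes on $J\g'$ because $\mu(Jx)$ is an eigenvalue of the multiplication by $x$. For $X\in\g_\C$ we have
\[ [X,Y^{1,0}]=[X^{0,1},Y]=\mu(X^{0,1})Y. \]
Hence, for $P\in\g^{1,0}$ and $Q\in\g^{0,1}$, the Jacobi identity gives
\[ \mu(P)\mu(Q)Y=[P,[Q,Y^{1,0}]]=[[P,Q],Y^{1,0}]=\mu([P,Q]^{0,1})Y=0. \]
The assertions follow from these two formulas.

(ii) A weight vector of weight zero would be central. If $Y$ is any weight vector, then by (i) one of its two components is central, hence zero. The real and imaginary parts of $Y$ span the required ideal. Note that weight vectors exist, since $\g'\neq0$.

(iii) If $d_\theta\alpha=0$, then $\alpha([X,y])=-\theta(X)\alpha(y)$ for $X\in\g$ and $y\in\g'$. If $\alpha|_{\g'}$ were non-zero, $-\theta$ would be a non-zero real weight, contrary to (i). So $d\alpha=0$, and then $\theta\wedge\alpha=0$.

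(iv) There is $x\in\g'$ with $\theta(Jx)=1$. The operator $\ad_{Jx}$ maps $\g$ into $\g'$, where it acts as the multiplication by $x$, so it is nilpotent. Therefore $L_{Jx}-\I$ is invertible on forms. It commutes with $d_\theta$, and by \eqref{cartan} it induces zero in the $d_\theta$-cohomology. Hence this cohomology vanishes.
\end{proof}

The next lemma recognizes the Lie algebras of Example \ref{hat}.

\begin{lema}\label{recognition}
Assume that $\g_0\neq0$. Let $\zeta\in\g^*$ be closed, and suppose that $U=0$ is the only vector of $\g$ with $\zeta(U)=\zeta^J(U)=0$ and $\iota_Ud\zeta^J=0$. Then $(\g,J,\zeta)$ is isomorphic to $(\hk,J,\zeta)$ for some $\fk$.
\end{lema}

\begin{proof}
The kernel of $d\zeta^J$ contains $\z(\g)$, and by hypothesis $(\zeta,\zeta^J)$ maps it injectively into $\R^2$. Every vector of a $J$-invariant ideal contained in $\g'$ satisfies the three conditions of the statement, so such an ideal is zero. By Lemma \ref{nil}(ii), $\g_0$ has non-trivial center, and hence so does $\g$.

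It follows that $\z(\g)=\ker d\zeta^J$, and that it has a basis $Z,JZ$ with $\zeta(Z)=1$ and $\zeta(JZ)=0$. The form $d\zeta^J$ induces a pseudo-K\"ahler form on $\fk=\g/\z(\g)$. We identify $\fk$ with $\ker\zeta\cap\ker\zeta^J$. The central component of $[U,W]$ is then
\[ \zeta([U,W])Z-\zeta^J([U,W])JZ=d\zeta^J(U,W)JZ.\qedhere \]
\end{proof}

\section{L.c.pK. structures with abelian complex structure}

If $J$ is abelian and $\theta\in\g^*$ is closed, then
\[ \sigma=d_\theta\theta^J=d\theta^J-\theta\wedge\theta^J \]
is a $J$-invariant $d_\theta$-closed $2$-form. Given a unital algebra $\cA$ and $\ell\in\cA^*$, we denote by $\theta_\ell$ the closed form on $\aff(\cA)$ given by $\theta_\ell(x+Jy)=-\ell(y)$. A symmetric bilinear form $q$ on an algebra is \emph{invariant} if $q(xy,z)=q(x,yz)$.

We now describe six families of triples $(\g,J,\pint)$, always with $\dim\g\geq4$.

\medskip

\noindent\textbf{Type I.} The data are $\fk$, as in Example \ref{hat}, and a number $c\neq0$. We take $\g=\hk$, $\theta=\zeta$ and
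\[ \w=c\sigma=c(\w_\fk-\zeta\wedge\zeta^J). \]

\smallskip

\noindent\textbf{Type II.} The data are a non-degenerate $J$-invariant metric on the space $\fv$ of Example \ref{sm}, and $c\neq0$. We take $\g=\fs_m$, with $E$ and $JE$ orthogonal to $\fv$ and $\la E,E\ra=c$. Here $\theta(E)=-2$ and $\ker\theta=\R JE\oplus\fv$.

\smallskip

\noindent\textbf{Type III.} The data are a unital algebra $\cA$, a form $\ell\in\cA^*$ such that $(x,y)\mapsto\ell(xy)$ is non-degenerate and $\ell(e)\neq1$, and $c\neq0$. We take $\g=\aff(\cA)$, $\theta=\theta_\ell$ and $\w=c\sigma$. Explicitly, $\cA\perp J\cA$ and
\[ \la x,y\ra=c\big(\ell(x)\ell(y)-\ell(xy)\big),\qquad x,y\in\cA. \]

\smallskip

\noindent\textbf{Type IV.} The data are an algebra $\cM$ with a non-degenerate invariant form $q_\cM$, and $a\neq0$. Let $\cA=\R e\oplus\cM$ be obtained by adjoining a unit, and define $\ell$ by $\ell(e)=1$ and $\ell(\cM)=0$. We take $\g=\aff(\cA)$ and $\theta=\theta_\ell$, with
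\[ \cA\perp J\cA,\qquad e\perp\cM,\qquad \la e,e\ra=a,\qquad \pint|_{\cM}=q_\cM. \]

\smallskip

\noindent\textbf{Type V.} The data are $(\cM,q_\cM)$ and $\fk$ as above, either of which may be zero, and any $a\in\R$. We take $\g=\aff(\R e\oplus\cM)\times\hk$. On the first factor $\theta$ and $\pint$ are given by the formulas of type IV. On the second one $\theta=0$ and $\w=d\zeta^J$. Finally,
\[ \w(x,U)=\w(Jx,JU)=-\ell(x)\zeta(U),\qquad x\in\R e\oplus\cM,\ U\in\hk. \]

\smallskip

\noindent\textbf{Type VI.} The data are a unital algebra $\cA$ of dimension $2$, a non-zero skew-symmetric form $b$ on $\cA$, and $c\in\R$. Let $\ell(x)$ be the trace of the multiplication by $x$. We take $\g=\aff(\cA)$, $\theta=\theta_\ell$ and $\w=c\sigma+\widetilde b$, where
\[ \widetilde b(x+Jy,x'+Jy')=b(x,x')+b(y,y'). \]
Choosing a basis $e,j$ with $j^2=\delta e$, $\delta\in\{1,0,-1\}$, we require that $b(e,j)^2+4\delta c^2\neq0$.

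\medskip

\begin{teo}\label{main}
Each of the types {\rm I--VI} defines an l.c.pK. structure with abelian complex structure and Lee form $\theta$. Conversely, every l.c.pK. structure with abelian complex structure, on any Lie algebra, is equivalent to one of these. Two of them are equivalent if and only if they have the same type and isomorphic data.
\end{teo}

The proof is divided into several steps. We first dispose of two special situations. In the next three statements, $(J,\pint)$ is an l.c.pK. structure on $\g$ with $J$ abelian. The first one is taken from \cite{AO}, and we recall the argument to show that the signature plays no role.

\begin{lema}\label{symmetric}
The operator $D=\ad_A$ is symmetric.
\end{lema}

\begin{proof}
We have $\iota_{JA}\w=-\theta$ and $\theta(JA)=0$, so \eqref{cartan} gives $L_{JA}\w=0$. Since $\ad_{JA}=-DJ$, this reads $\la DJX,JY\ra=\la JX,DJY\ra$.
\end{proof}

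\begin{prop}\label{closed}
If $d\theta^J=0$, then the structure is of type {\rm II}.
\end{prop}

\begin{proof}
The $J$-invariant subspace $\fv=\ker\theta\cap\ker\theta^J=\spn\{A,JA\}^\perp$ contains $\g'$. Inserting $A$ in \eqref{lcs} we obtain
\[ \w(DX,Y)+\w(X,DY)=-\la A,A\ra\,\w(X,Y)-(\theta\wedge\theta^J)(X,Y). \]
By Lemma \ref{symmetric}, the left-hand side equals $\la(JD+DJ)X,Y\ra$. Let $N_X=\frac12(\ad_X-J\ad_XJ)$ be the complex linear part of $\ad_X$. Then the identity above becomes
\[ N_A=-\tfrac12\la A,A\ra\I+R,\qquad\text{where } RX=\tfrac12\big(\theta(X)A-\theta^J(X)JA\big). \]

The operators $N_X$ commute with each other. Indeed, on $\g^{1,0}\cong\g_\C/\g^{0,1}$ the operator $N_X$ is induced by $\ad_{X^{0,1}}$, and $\g^{0,1}$ is abelian. The image of $N_X$ lies in $\fv$, so $N_XR=RN_X=0$. Thus $N_XA=0$, that is, $DX=-JDJX$ for all $X$. We conclude that $D=N_A$.

Suppose that $\la A,A\ra=0$, and choose $X$ with $\theta(X)=2$ and $\theta^J(X)=0$. Then $DX=A$ and $DJX=JA$, whence $A\in\g'$ and
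\[ [X,A]=-A,\qquad [JX,A]=-JA,\qquad [X,JA]=JA. \]
This gives $[X,[JX,A]]=-JA$ and $[JX,[X,A]]=JA$, which is impossible because the adjoint operators commute on $\g'$.

So $\la A,A\ra\neq0$, and we may put $E=-2A/\la A,A\ra$. The sum $\g=\spn\{E,JE\}\oplus\fv$ is orthogonal. The derivation $\ad_E$ is zero on the first summand and the identity on the ideal $\fv$, which is therefore abelian. As $\ad_{JE}=-\ad_EJ$, we have obtained type II.
\end{proof}

\begin{prop}\label{potential}
If $\w=c\sigma$ for some $c\in\R$, then the structure is of type {\rm I} or {\rm III}.
\end{prop}

\begin{proof}
The form $\sigma$ is non-degenerate. If $\g_0\neq0$, then Lemma \ref{recognition} applies with $\zeta=\theta$ and gives type I. If $\g_0=0$, then $\theta=\theta_\ell$ for some $\ell$. We have $\sigma(x,y)=0$ and
\begin{equation}\label{frobenius}
\sigma(x,Jy)=\ell(x)\ell(y)-\ell(xy)=-\ell\big((x-\ell(x)e)y\big),\qquad x,y\in\cA.
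\end{equation}
This form is non-degenerate exactly when $\ell(xy)$ is non-degenerate and $\ell(e)\neq1$, and we obtain type III.
\end{proof}

Next we write equation \eqref{lcs} in terms of the splitting $\g=\aff(\cA)\times\g_0$. A closed $1$-form is a sum $\theta=\theta_\ell+\theta_0$, with $\theta_0\in\g_0^*$ closed. A $J$-invariant $2$-form $\w$ is determined by
\[ q(x,y)=\w(x,Jy),\qquad b(x,y)=\w(x,y),\qquad \gamma_x=\w(x,\cdot)|_{\g_0},\qquad \w_0=\w|_{\g_0}, \]
where $x,y\in\cA$. Here $q$ is symmetric, $b$ is skew-symmetric, and $\w(Jx,\cdot)|_{\g_0}=-\gamma_x^J$.

\begin{lema}\label{equations}
We have $d_\theta\w=0$ if and only if $d_{\theta_0}\w_0=0$ and, for all $x,y,z\in\cA$,
\begin{gather}
b(xy,z)+b(y,xz)=\ell(x)b(y,z),\qquad \ell\wedge b=0,\qquad \theta_0\otimes b=0,\label{Eb}\\
q(yz,x)-\ell(y)q(z,x)=q(xz,y)-\ell(x)q(z,y),\label{Eq}\\
\gamma_{xy}-\ell(x)\gamma_y=q(x,y)\theta_0,\label{Eg}\\
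d_{\theta_0}\gamma_x=0,\qquad \ell(x)\w_0=-d_{\theta_0}\gamma_x^J.\label{Ed}
\end{gather}
\end{lema}

\begin{proof}
Let $U,W\in\g_0$. Equation \eqref{lcs} on the triples $(Jx,y,z)$, $(Jx,Jy,Jz)$ and $(x,y,U)$ is \eqref{Eb}. On $(Jx,Jy,z)$ it is \eqref{Eq}, and on $(Jx,y,U)$ it is \eqref{Eg}. On $(x,U,W)$ and $(Jx,U,W)$ it is \eqref{Ed}. It is trivial on $(x,y,z)$, and on $\g_0$ it says that $d_{\theta_0}\w_0=0$. On the remaining triple $(Jx,Jy,U)$ it reads
\[ \ell(x)\gamma_y^J-\ell(y)\gamma_x^J+b(x,y)\theta_0=0, \]
which follows from \eqref{Eb} and the skew-symmetric part of \eqref{Eg}.
\end{proof}

For the form $\sigma$ the components are
\begin{equation}\label{sigma}
q(x,y)=\ell(x)\ell(y)-\ell(xy),\quad b=0,\quad \gamma_x=-\ell(x)\theta_0,\quad \sigma_0=d_{\theta_0}\theta_0^J.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The six types are l.c.pK.} In types I and III the form $\w$ is $d_\theta$-exact. In type II, equation \eqref{lcs} is non-trivial only on $(E,u,u')$ and $(JE,u,u')$ with $u,u'\in\fv$. There it follows from $\theta(E)=-2$ and from the $J$-invariance of $\w$. In types IV and V we use Lemma \ref{equations}. Equation \eqref{Eq} holds on $\cM$ by invariance, and it is immediate when one of $x,y,z$ equals $e$. The other equations hold because $b=0$, $\ell$ is multiplicative and $\zeta$ is closed. In type VI the form $\widetilde b$ is $d_\theta$-closed, since \eqref{Eb} holds by the definition of the trace.

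Non-degeneracy is clear in types I, II and IV, and it follows from \eqref{frobenius} in type III. In type V, $\g$ is the orthogonal sum of $\aff(\cM)$, $\fk$ and $\spn\{e,Je,Z,JZ\}$. The last summand is non-degenerate because $Z$ is isotropic and $\w(e,Z)=-1$. In type VI the Hermitian matrix $q+ib$ is
\begin{equation}\label{matrix}
\begin{pmatrix} 2c & i\,b(e,j)\\ -i\,b(e,j) & -2\delta c\end{pmatrix},
\end{equation}
which is invertible by assumption.

\medskip

\emph{The list is complete.} Let $(J,\pint)$ be an l.c.pK. structure on $\g=\aff(\cA)\times\g_0$. We distinguish three cases.

\smallskip

\underline{Case 1}: $\cA=0$. By Proposition \ref{closed} we may assume that $d\theta^J\neq0$. By Lemma \ref{nil}(iv), $\w=d\beta-\theta\wedge\beta$ for some $\beta\in\g^*$. As $\w$ and $d\beta$ are $J$-invariant, we get $\theta\wedge\beta=\theta^J\wedge\beta^J$. Then $\theta^J\wedge\theta\wedge\beta=0$, so $\beta\in\spn\{\theta,\theta^J\}$. Hence $\w=c\sigma$, and Proposition \ref{potential} applies.

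\smallskip

\underline{Case 2}: $\cA\neq0$ and $\theta_0\neq0$. By \eqref{Eb}, $b=0$. By \eqref{Ed} and Lemma \ref{nil}(iii), $\gamma_x=-r(x)\theta_0$ for some $r\in\cA^*$. Equations \eqref{Eg} and \eqref{Ed} become
\[ q(x,y)=\ell(x)r(y)-r(xy),\qquad \ell(x)\w_0=r(x)\sigma_0. \]
We have $r\neq0$, as otherwise $\cA\subset\ker\w$. Also $\sigma_0\neq0$, again by Lemma \ref{nil}(iii). The second equation therefore gives $r=c\ell$ and $\w_0=c\sigma_0$ for some $c$. Comparing with \eqref{sigma} we find $\w=c\sigma$, and Proposition \ref{potential} applies.

\smallskip

\underline{Case 3}: $\cA\neq0$ and $\theta_0=0$, so that $\ell\neq0$. Put $\zeta=-\gamma_e$. From \eqref{Eg} and \eqref{Ed} we obtain
\begin{equation}\label{zeta}
\gamma_x=-\ell(x)\zeta,\qquad \big(\ell(xy)-\ell(x)\ell(y)\big)\zeta=0,\qquad d\zeta=0,\qquad \w_0=d\zeta^J.
\end{equation}
Setting $z=e$ in \eqref{Eq} shows that $q(e,\cdot)=a\ell$ for some $a\in\R$. Let $t=\ell(e)$. Setting $y=e$ in \eqref{Eq} and $x=e$ in \eqref{Eb}, we get
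\begin{equation}\label{t}
(t-1)q(x,z)=a\big(\ell(x)\ell(z)-\ell(xz)\big),\qquad (t-2)b=0.
\end{equation}

Suppose first that $\ell$ is multiplicative. Then $t=1$ and $b=0$. The space $\cM=\ker\ell$ is an ideal of $\cA$, and $q|_\cM$ is invariant by \eqref{Eq}. Since $\aff(\cM)$ is orthogonal to $\spn\{e,Je\}\oplus\g_0$, the form $q|_\cM$ is non-degenerate. If $\g_0=0$, then $a\neq0$ and we have type IV. If $\g_0\neq0$, then \eqref{zeta} shows that any $U\in\g_0$ with $\zeta(U)=\zeta^J(U)=0$ and $\iota_Ud\zeta^J=0$ lies in $\ker\w$. Lemma \ref{recognition}, applied to $\g_0$, gives $\g_0=\hk$, and we have type V.

Suppose now that $\ell$ is not multiplicative. By \eqref{zeta}, $\zeta=0$ and $\g_0\subset\ker\w$, so $\g_0=0$. If $t=1$, then \eqref{t} would give $a=0$ and $b=0$, and $e$ would lie in $\ker\w$. Thus $t\neq1$, and $q(x,y)=c(\ell(x)\ell(y)-\ell(xy))$ with $c=a/(t-1)$. If $b=0$, then $\w=c\sigma$ and Proposition \ref{potential} applies.

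If $b\neq0$, then $\ell\wedge b=0$ implies $b=\ell\wedge\beta$ for some $\beta\in\cA^*$. Hence $\ker b$ has codimension $2$ in $\cA$ and is contained in $\ker\ell$. By the first equation in \eqref{Eb}, $\ker b$ is an ideal of $\cA$. The formula for $q$ now shows that $\ker b\subset\ker q$, so $\ker b\subset\ker\w=0$. Therefore $\dim\cA=2$, and the first equation in \eqref{Eb} says that $\ell$ is the trace. This is type VI.

\medskip

\emph{Equivalence.} The center is non-trivial exactly in types I and V. The Lee vector is $Z/c$ in type I, where it is non-isotropic, and it is the isotropic vector $Z$ in type V. Among the other types, only II is of nil type. By Lemma \ref{split}, an equivalence preserves $\cA$, $e$ and $\g_0$, and hence also $\ell$, $q$, $b$ and $\gamma_e$. Types III, IV and VI are then distinguished by whether $b=0$ and whether $\ell(e)=1$.

The same objects determine the data in types III--VI, with $\fk=\g_0/\z(\g_0)$ in type V. In types I and II the number $c$ is determined by $\la A,A\ra$, and the remaining data are $\fk=\g/\z(\g)$ with the form $d\theta^J$, and $\fv=\g'$ with the induced metric, respectively. Conversely, isomorphic data clearly give equivalent structures.
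\end{proof}

By the Koszul formula, $\theta$ is parallel if and only if $\ad_A$ is skew-symmetric (see \cite[Section 3]{AO}). By Lemma \ref{symmetric} this means that $A$ is central, which happens exactly in types I and V. Moreover, the Lie algebras of types II--VI are not unimodular. We obtain the following.

\begin{cor}\label{unimodular}
The unimodular l.c.pK. Lie algebras with abelian complex structure are exactly those of type {\rm I} with $\fk$ unimodular. In every signature, their Lee form is parallel and non-isotropic.
\end{cor}

\begin{nota}
In indefinite signature these Lie algebras are far from being Heisenberg. Let $\cM=\tau\R[\tau]/(\tau^{s+1})$, with $q(\tau^i,\tau^j)=1$ if $i+j=s+1$ and $0$ otherwise. Then $q$ makes $\fk=\aff(\cM)$ pseudo-K\"ahler (compare \cite{BS}). The Lie algebra $\hk$ is nilpotent of step at least $s$ and has rational structure constants, so it gives compact examples.
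\end{nota}

\section{L.c.K. structures with abelian complex structure}

We now determine the positive definite members of the six families. For $m\geq0$ we consider the local algebras
\begin{align*}
\cP_m&=\R1\oplus\R^m, & uu'&=0,\\
\cQ_m&=\R1\oplus\R^m\oplus\R\xi, & uu'&=(u\cdot u')\xi,\quad u\xi=\xi^2=0,
\end{align*}
where $u,u'\in\R^m$ and $u\cdot u'$ is the Euclidean inner product. Note that $\cP_0=\R$ and $\cQ_0\cong\cP_1$.

\begin{teo}\label{definite}
Up to equivalence, the l.c.K. structures with abelian complex structure are exactly the following.
\begin{enumerate}
\item[(i)] Type {\rm I}, where $c>0$ and $\fk=\aff(\R)^k\times\R^{2m}$ is an orthogonal product with a positive definite metric.
\item[(ii)] Type {\rm II}, where $c>0$ and $\fv$ is positive definite.
\item[(iii)] Type {\rm III}, where $\cA=\R^n$ and $\ell(x)=\sum p_ix_i$, and either $c>0$ and all $p_i<0$, or $c<0$, all $p_i>0$ and $\sum p_i<1$.
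\item[(iv)] Type {\rm III}, where $\cA=\R^k\times\cB$ with $\cB=\R$, $\C$ or $\cQ_m$. Here $c>0$, $\ell(e)>1$, $\ell$ is negative on the standard basis of $\R^k$, and $\ell(\xi)<0$ if $\cB=\cQ_m$.
\item[(v)] Type {\rm IV}, where $a>0$, $q_\cM$ is positive definite, and $\cM$ is the orthogonal product of $k$ copies of $\R$ and an $m$-dimensional algebra with zero multiplication.
\item[(vi)] Type {\rm VI}, where $\cA=\C$ and $2c>|b(1,i)|>0$.
\end{enumerate}
\end{teo}

We need an algebraic lemma, which will be used again in Section 6.

\begin{lema}\label{algebra}
{\rm (i)} An algebra with a positive definite invariant form is the orthogonal product of some copies of $\R$ and an algebra with zero multiplication.

{\rm (ii)} Let $\cA\neq0$ be a unital algebra and $\lambda\in\cA^*$. If $B(x,y)=\lambda(xy)$ is positive definite on some hyperplane, then $\cA\cong\R^k\times\cB$, where $\cB=\R$, $\C$ or $\cQ_m$.
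\end{lema}

\begin{proof}
(i) The multiplication operators are symmetric. So they have real eigenvalues, and the nilpotent ones vanish. Hence the nilpotent factor has zero multiplication, while the unital factor has no non-zero nilpotent elements and no factor $\C$. If $f$ is an idempotent and $fy=0$, then $q(f,y)=q(f,fy)=0$, which gives the orthogonality.

(ii) A subspace on which $B$ is negative semidefinite has dimension at most $1$. The local factors of $\cA$ are mutually orthogonal, so $B$ is positive definite on all of them except possibly one, say $\cB$. By (i), the others are copies of $\R$. If $\cB$ is a field there is nothing more to prove.

Otherwise, let $\cM\neq0$ be the maximal ideal of $\cB$. Its annihilator in $\cB$ is a non-zero ideal contained in $\cM$. This ideal has square zero, so it is $B$-isotropic and is a line $\R\xi$. Since it is a vector space over $\cB/\cM$, we have $\cB=\R1\oplus\cM$. For $u\in\cM\setminus\R\xi$ we have $B(u,\xi)=B(\xi,\xi)=0$, and hence $B(u,u)>0$. Thus $B$ induces a positive definite invariant form on the nilpotent algebra $\cM/\R\xi$, whose multiplication is zero by (i). So $uu'=\kappa(u,u')\xi$ on $\cM$, and $B=\lambda(\xi)\kappa$ there. Replacing $\xi$ by $-\xi$ if necessary, $\kappa$ is positive definite on $\cM/\R\xi$, and $\cB\cong\cQ_m$.
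\end{proof}

\begin{proof}[Proof of Theorem \ref{definite}]
Type I is positive definite if and only if $c>0$ and $\fk$ is K\"ahler. By \cite[Theorem 4.1]{ABD}, a K\"ahler Lie algebra with abelian complex structure is an orthogonal $J$-invariant product $\aff(\R)^k\times\R^{2m}$. This gives (i). Item (ii) is clear, (v) follows from Lemma \ref{algebra}(i), and (vi) follows from \eqref{matrix}. Type V is never definite, since $Z$ is isotropic.

In type III put $B(x,y)=\ell(xy)$ and $t=\ell(e)$. We have $\la e,e\ra=ct(t-1)$, so we may assume $t\neq0$. The sum $\cA=\R e\oplus\ker\ell$ is orthogonal for both $B$ and $\pint$, and $\pint=-cB$ on $\ker\ell\neq0$. Hence $\pint$ is positive definite in exactly three situations:
\begin{itemize}
\item $c>0$ and $B$ is negative definite;
\item $c<0$, $B$ is positive definite and $t<1$;
\item $c>0$, $B$ has exactly one positive square and $t>1$.
\end{itemize}
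By Lemma \ref{algebra}(i), the first two give (iii). In the third one, Lemma \ref{algebra}(ii) with $\lambda=-\ell$ gives $\cA=\R^k\times\cB$. If $\cB=\R$, we order the factors so that $B$ is positive on $\cB$. If $\cB=\C$ or $\cQ_m$, then $B$ is indefinite on $\cB$. In all cases $B$ must be negative definite on $\R^k$.

On $\C$ the form $B$ has signature $(1,1)$. On $\cQ_m$ it is isometric to the sum of a hyperbolic plane and $\ell(\xi)$ times the Euclidean form of $\R^m$. So we need $\ell(\xi)<0$ if $m\geq1$, and for $m=0$ this is achieved by changing the sign of $\xi$. We have obtained (iv). The same description shows that the data in (iv) do satisfy the third condition.
\end{proof}

\begin{cor}\label{list}
Let $J$ be an abelian complex structure on $\g$, with $\dim\g=2n\geq4$. Then $(\g,J)$ admits an l.c.K. metric if and only if $\g\simeq\fs_{n-1}$ or $\g\simeq\aff(\R)^k\times\fb$, where $k\geq0$ and $\fb$ is one of
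\begin{equation}\label{blocks}
\R\times\h_{2m+1}\ (m\geq0),\quad \aff(\C),\quad \aff(\cP_m)\ (m\geq0),\quad \aff(\cQ_m)\ (m\geq1).
\end{equation}
There are exactly $3n$ such pairs $(\g,J)$, up to isomorphism.
\end{cor}

\begin{proof}
In Theorem \ref{definite}(i), let $e_i$ be the unit in the $i$-th factor $\aff(\R)$ of $\fk$, and put $f_i=e_i-\w_\fk(e_i,Je_i)JZ$. In $\hk$ we have $[Jf_i,f_i]=f_i$. The planes $\spn\{f_i,Jf_i\}$ commute with each other and with $\R^{2m}\oplus\R Z\oplus\R JZ$. So $\hk\simeq\aff(\R)^k\times(\R\times\h_{2m+1})$. In (v) we have $\R e\oplus\cM\cong\R^k\times\cP_m$. The list now follows from Theorem \ref{definite}.

By Lemma \ref{split}, its members are pairwise non-isomorphic. In dimension $2n$ the four series in \eqref{blocks} contribute $n$, $1$, $n$ and $n-2$ members, and $\fs_{n-1}$ contributes one more.
\end{proof}

\begin{nota}
The only unimodular case of Theorem \ref{definite} is (i) with $k=0$, where $c$ is the only parameter. This is the theorem of \cite{AO}. For $n=2$, all the structures in Theorem \ref{definite} are covered by the classification in \cite{AnO}.
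\end{nota}

\section{L.c.s. forms taming an abelian complex structure}

In this last section $\w$ is no longer assumed to be $J$-invariant.

\begin{teo}\label{tamed}
Let $J$ be an abelian complex structure on $\g$, with $\dim\g\geq4$. Then $J$ is tamed by a $2$-form $\w$ with $d_\theta\w=0$, for some closed $\theta\neq0$, if and only if
\[ \g\simeq\aff(\R)^k\times\fb, \]
where $k\geq0$ and $\fb$ is $\fs_m$ or one of the Lie algebras in \eqref{blocks}. In particular, such a pair $(\g,J)$ admits an l.c.K. metric except when $\g\simeq\aff(\R)^k\times\fs_m$ with $k,m\geq1$.
\end{teo}

Let $\w$ be a taming form with $d_\theta\w=0$, where $\theta=\theta_\ell+\theta_0$ is closed and possibly zero. These properties are inherited by $J$-invariant subalgebras. The form $q(x,y)=\w(x,Jy)$ on $\cA$ need not be symmetric, but $q(x,x)>0$ for $x\neq0$. Equation \eqref{lcs} on $(Jx,Jy,z)$ is still \eqref{Eq}. Setting $y=e$ and $r=q(\cdot,e)$, we get
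\begin{equation}\label{tq}
(1-\ell(e))\,q(z,x)=r(xz)-\ell(x)r(z).
\end{equation}
Also, if $Y$ is a weight vector of weight $\mu$, then \eqref{lcs} on $(X,Y,\overline Y)$ gives
\begin{equation}\label{tw}
(\mu+\overline\mu+\theta)\,\w(Y,\overline Y)=0.
\end{equation}

We treat first the case $\theta=0$. The following lemma is proved in \cite{FKV} for unimodular Lie algebras, and in \cite{ABD} for K\"ahler forms.

\begin{lema}\label{symplectic}
If an abelian complex structure on $\g=\aff(\cA)\times\g_0$ is tamed by a closed form $\w$, then $\cA\cong\R^k$ and $\g_0$ is abelian.
\end{lema}

\begin{proof}
By \eqref{tq}, the invariant form $r(xz)$ is positive definite, so $\cA\cong\R^k$ by Lemma \ref{algebra}(i).

Suppose that $\g_0'\neq0$, and let $Y$ be a weight vector of $\g_0$, of weight $\mu$. Write $Y=P+Q$ with $P=Y^{1,0}$. By Lemma \ref{nil}(i) we may assume, after conjugation, that $P$ is central. By \eqref{lcs}, $\w(\g',\z(\g))=0$. We also have $\w(Y,\overline Y)=0$: for $\mu\neq0$ this follows from \eqref{tw}, and for $\mu=0$ it holds because $Y$ is central. Therefore
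\[ \w(Q,\overline Q)=\w(Y-P,\overline Y-\overline P)=\w(P,\overline P). \]
Since $\w$ tames $J$, this forces $P=Q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tamed}]
Let $\w$ be a taming form with $d_\theta\w=0$ and $\theta\neq0$. Note that $\z(\g)=\z(\g_0)$.

\smallskip

\underline{Case 1}: $\g_0=0$. If $\ell(e)\neq1$, then \eqref{tq} shows that Lemma \ref{algebra}(ii) applies to $\lambda=r/(1-\ell(e))$ and the hyperplane $\ker\ell$. So $\g$ is in the list.

If $\ell(e)=1$, then $r(xz)=\ell(x)r(z)$. As $r(e)>0$, we get that $r=r(e)\ell$ and that $\ell$ is multiplicative. Write the ideal $\ker\ell$ as $\cM_1\times\cN$, with $\cM_1$ unital and $\cN$ nilpotent. The form $\theta$ vanishes on $\aff(\cM_1)$ and on $\aff(\cN)$, and the latter is of nil type. By Lemma \ref{symplectic}, $\cM_1\cong\R^k$ and $\cN^2=0$. Hence $\cA\cong\R^k\times\cP_m$.

\smallskip

\underline{Case 2}: $\z(\g)\neq0$. If $\theta$ vanished on $\z(\g)$, then \eqref{lcs} would give $\theta(X)\w(Z,JZ)=0$ for all $X\in\g$ and $Z\in\z(\g)$, which is impossible. So there is a central $Z$ with $\theta(Z)=1$ and $\theta(JZ)=0$. By \eqref{cartan}, $\w=d_\theta\beta$ with $\beta=-\iota_Z\w$.

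On $\fv=\ker\theta\cap\ker\theta^J$ we have $\w=d\beta$. Thus $d\beta$ induces a K\"ahler form on
\[ \g/\spn\{Z,JZ\}=\aff(\cA)\times\big(\g_0/\spn\{Z,JZ\}\big). \]
By Lemma \ref{symplectic}, $\cA\cong\R^k$ and $\g_0'\subset\spn\{Z,JZ\}\cap\ker\theta=\R JZ$. Since $\beta(JZ)=-\w(Z,JZ)$, we obtain
\[ [U,W]=\frac{d\beta(U,W)}{\w(Z,JZ)}\,JZ,\qquad U,W\in\fv\cap\g_0. \]
The coefficient is a positive $J$-invariant $2$-form, so $\g_0\simeq\R\times\h_{2m+1}$.

\smallskip

\underline{Case 3}: $\g_0\neq0$ and $\z(\g)=0$. Let $\mu$ be any weight of $\g_0$, extended by zero on $\aff(\cA)$, and let $Y$ be a weight vector. By Lemma \ref{nil}(ii), $\w(Y,\overline Y)\neq0$, so \eqref{tw} gives $\theta=-\mu-\overline\mu$. In particular $\theta$ vanishes on $\aff(\cA)$, and $\cA\cong\R^k$ by Lemma \ref{symplectic}. Since $\mu\circ J=\pm i\mu$, the form $\theta^J$ is closed. Hence $\fv=\g_0\cap\ker\theta\cap\ker\theta^J$ is a $J$-invariant ideal containing $\g_0'$. It is of nil type, so it is abelian by Lemma \ref{symplectic}.

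Choose $E\in\g_0$ with $\theta(E)=-2$ and $\theta(JE)=0$, and let $T=\ad_E|_\fv$. Then $T$ commutes with $TJ=-\ad_{JE}|_\fv$, because $[E,JE]\in\fv$. Every weight of $\g_0$ satisfies $\operatorname{Re}\mu(E)=1$, so $T$ is injective on $\g_0'$. If $Tu=0$, then $TJu\in\ker T\cap\g_0'=0$, so $u$ is central and $u=0$. Thus $T$ is invertible, and $T^2J=TJT$ gives $TJ=JT$.

By \eqref{lcs}, for $u,u'\in\fv$,
\[ \w(Tu,u')+\w(u,Tu')=2\w(u,u'),\qquad \w(TJu,u')+\w(u,TJu')=0. \]
As $T$ commutes with $J$, the same identities hold for the non-degenerate $J$-invariant form $\w'=\w+\w(J\cdot,J\cdot)$ on $\fv$. For $\w'$, the second one amounts to $\w'(Tu,u')=\w'(u,Tu')$, and then the first one gives $T=\I$. Finally, $[E+u,JE+Ju]=[E,JE]+2Ju$ for $u\in\fv$, so we can modify $E$ to get $[E,JE]=0$. Hence $\g_0\simeq\fs_m$.

\smallskip

For the converse, by Corollary \ref{list} only $\aff(\R)^k\times\fs_m$ needs to be considered. Let $\w_1$ be an l.c.K. form on $\fs_m$, with Lee form $\theta$. Define $\beta$ on $\aff(\R^k)$ by $\beta(x+Jy)=\sum x_i$, so that $d\beta$ is a K\"ahler form on this factor. On the product, the form
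\[ \w=d\beta-\theta\wedge\beta+C\w_1 \]
is $d_\theta$-closed. The middle term only pairs one factor with the other, so $\w$ tames $J$ when the constant $C$ is large. The last assertion of the theorem follows from Corollary \ref{list} and Lemma \ref{split}.
\end{proof}

On compact quotients the invariance of $\w$ can be dropped as well.

\begin{cor}\label{compact}
Let $G$ be a simply connected Lie group with a left-invariant abelian complex structure $J$, and let $\Gamma$ be a discrete cocompact subgroup. Suppose that on $M=\Gamma\backslash G$ the structure $J$ is tamed by a $2$-form $\w$, not necessarily invariant, with $d\w=\theta\wedge\w$ and $d\theta=0$. Then either $M$ is a complex torus or $\g\simeq\R\times\h_{2m+1}$.
\end{cor}

\begin{proof}
The Lie algebra $\g$ is unimodular \cite{Mi}, so it is of nil type by Lemma \ref{split}. We may assume that $\dim\g\geq4$, since a unimodular Lie algebra of dimension $2$ is abelian. We first show that every homomorphism $\varphi:\Gamma\to\R$ extends to $G$.

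Let $N$ be the nilradical of $G$, with Lie algebra $\fn\supset\g'$. By theorems of Mostow and Malcev (see \cite[Chapters II and III]{R}), $\Gamma\cap N$ is a lattice in $N$, the image $\Lambda$ of $\Gamma$ in the vector group $G/N$ is a lattice, and $\varphi|_{\Gamma\cap N}$ extends uniquely to a continuous homomorphism $N\to\R$. Let $\alpha\in(\fn/[\fn,\fn])^*$ be its differential. By uniqueness, $\alpha$ is fixed by $\Lambda$.

The non-zero weights of $\g/\fn$ on $(\fn/[\fn,\fn])^*$ are negatives of weights of $\g$. By Lemma \ref{nil}(i) their real parts are non-zero, so they do not vanish on $\Lambda$. Hence $\alpha$ lies in the generalized weight space of weight zero. There $G/N$ acts polynomially, so $\alpha$ is fixed by $G/N$, that is, $\alpha([\g,\fn])=0$.

The quotient of $G$ by $\exp[\g,\fn]$ is nilpotent of step at most $2$. If $X_1,X_2$ are the logarithms of the images of $g_1,g_2\in\Gamma$ in this quotient, then
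\[ \alpha([X_1,X_2])=\varphi(g_1g_2g_1^{-1}g_2^{-1})=0. \]
As $\Lambda$ spans $\g/\fn$, we get $\alpha(\g')=0$. So $\varphi|_{\Gamma\cap N}$ extends to a continuous homomorphism $\Phi:G\to\R$. The difference $\varphi-\Phi|_\Gamma$ factors through $\Lambda$ and extends linearly to $G/N$. This proves that $\varphi$ extends.

Consequently $\theta$ is cohomologous to an invariant form, and after a conformal change of $\w$ we may assume that $\theta$ is invariant. We now use Belgun's averaging argument \cite{Be}. For $X,Y\in\g$, put
\[ \overline\w(X,Y)=\int_M\w(X,Y), \]
where the volume is induced by a bi-invariant volume on $G$. Derivatives of functions along left-invariant vector fields have integral zero, so $\overline\w$ satisfies \eqref{lcs}. It clearly tames $J$. If $\theta=0$, then $\g$ is abelian by Lemma \ref{symplectic}. Otherwise Theorem \ref{tamed} applies, and the only unimodular Lie algebras in its list are the $\R\times\h_{2m+1}$.
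\end{proof}

\begin{nota}
For indefinite metrics there is no such reduction to the invariant case. On $\C^2$, with coordinates $z=x+iy$ and $w=u+iv$, let $F=e^x\cos(y+u)$. Then $F_{z\bar z}=0$ and $F_{z\bar w}=\frac i4e^{z+iu}$ never vanishes. So $e^{-x}i\partial\bar\partial F$ defines an indefinite locally conformally K\"ahler metric on the torus $\C^2/(2\pi\mathbb Z)^4$, with non-exact Lee form $-dx$. The abelian Lie algebra, on the other hand, carries no l.c.pK. structure with $\theta\neq0$.
\end{nota}

\end{document}
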